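\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\newcommand{\ZZ}{\mathbb Z}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\cO}{\mathcal O}
\newcommand{\cR}{\mathcal R}
\newcommand{\cF}{\mathcal F}
\newcommand{\cI}{\mathcal I}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fa}{\mathfrak a}

\begin{document}

\title[An effective weak factorization theorem]{Flips of small determinant and an effective weak factorization theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove the weak factorization theorem with a polynomial bound on the length. Suppose a birational map between smooth complete $n$-folds in characteristic zero is realized by a smooth birational cobordism with $m$ levels and weights at most $w$. Then it is a composite of at most $m\,w^{c(n)}$ blow-ups and blow-downs with smooth, possibly disconnected, centers. The bound does not otherwise depend on the varieties, and any such bound is at least linear in $w$. For toroidal morphisms the length is polynomial in the log discrepancies.
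\end{abstract}
\maketitle

\tableofcontents
\addtocounter{section}{-1}

\section{Introduction}

This paper has two aims. The first is to show that the combinatorial desingularization behind the weak factorization theorem can be done in polynomially many steps. The second is to deduce the following effective form of that theorem.

By a \emph{step} we mean a blow-up at a smooth, possibly disconnected, center, or the inverse of such a blow-up. Cobordisms, their levels and their weights are recalled in Definition \ref{de: cobordism}.

\begin{theorem}\label{th: main} {\bf Effective weak factorization.}
For every $n$ there is a constant $c=c(n)$ with the following property. Let $f:X\dashrightarrow Y$ be a birational map of smooth complete $n$-folds over an algebraically closed field $K$ of characteristic zero, which is an isomorphism on an open set $U$. Let $B$ be a smooth cobordism for $(f,U)$ with $m$ levels and weights at most $w$, where $w\geq2$.
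\begin{enumerate}
\item The map $f$ is a composite of steps
$$X=X_0\dashrightarrow X_1\dashrightarrow\cdots\dashrightarrow X_\ell=Y,\qquad \ell\leq m\,w^{c},$$
between smooth complete varieties, with all centers disjoint from $U$.
\item If $B\setminus(U\times K^*)$ is a simple normal crossings divisor, then so is every $X_i\setminus U$, and the centers have normal crossings with these divisors.
\end{enumerate}
\end{theorem}

Every projective birational morphism of smooth complete varieties has such a cobordism, and both parts of the weak factorization theorem reduce to this situation \cite{W00,W03}. Thus Theorem \ref{th: main} contains the theorem of W{\l}odarczyk \cite{W03} and adds the bound on $\ell$. The dependence on $w$ is optimal up to the exponent: there are maps with $m=2$ which need at least $w-1$ steps (Example \ref{ex: lower}).

For toroidal morphisms the bound needs no cobordism and holds in any characteristic. The \emph{height} of a lattice point of a regular cone is the sum of its coordinates. For a primitive point it is the log discrepancy of the corresponding divisor.

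\begin{theorem}\label{th: toroidal}
Let $\Sigma$ be a regular conical complex of dimension at most $n$. Let $\Delta$ be a regular subdivision whose primitive generators have height at most $H$, where $H\geq 2$. Then $\Sigma$ and $\Delta$ are joined by at most $H^{c(n)}$ toroidal steps, through regular subdivisions of $\Sigma$ of height at most $H^{c(n)}$.
\end{theorem}

\begin{corollary}\label{co: toric}
Two regular fans in $\ZZ^n$ with the same support, whose generators have coordinates of absolute value at most $H$, where $H\geq2$, are joined by at most $H^{c(n)}$ blow-ups and blow-downs with irreducible invariant centers.
\end{corollary}

Weak factorization for toric varieties is due to W{\l}odarczyk \cite{W97} and Morelli \cite{Morelli}, and was extended to toroidal morphisms in \cite{AMR}. The general theorem was proved in \cite{W03} and \cite{AKMW}. Later work made it constructive \cite{W06}, and functorial for schemes and stacks \cite{AT,BR}. Adiprasito and Pak \cite{AP} proved toric strong factorization with weighted blow-ups, with a cubic bound for triangulated polygons. Tschinkel and Zhang \cite{TZ}, using Cutkosky's toroidalization, proved strong factorization in dimension three. Effective bounds are known for resolution of singularities \cite{BGMW} and for resolving a single cone \cite{BvT,vT}. We know of no earlier polynomial bound for factorization with smooth centers in arbitrary dimension, even for toric varieties.

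We do not prove the strong factorization conjecture, and we do not bound the length in terms of the degree of $f$. See Section \ref{se: comparison}.

Throughout, $n$ is fixed. \emph{Bounded} means bounded in terms of $n$ and any parameters named. \emph{Polynomial in $H$} means at most $H^{c(n)}$.

\section{Main ideas}

\subsection{Determinants}
Two triangulations are easily joined by flips through singular ones. Morelli's $\pi$-desingularization removes the singularities by an induction which lowers the largest determinant $D$. Each round of it multiplies the number of cones, and there may be $D$ rounds. We shall halve $D$ while multiplying the length by a constant.

The new tool is the \emph{core} of a cone of large determinant. It is a canonical face carrying most of the determinant, and its interior contains a lattice point whose coordinates stay away from $1$. No cone has two cores. Hence all large cones can be subdivided at once, each at a single point.

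\subsection{Sketch of proof}
Sections \ref{se: flips} and \ref{se: desing} prove Theorem \ref{th: toroidal}. At each level of a cobordism, the invariant vector fields act on the two neighboring quotients. We blow up a Fitting ideal of this action, at most $n$ times, until these fields generate the logarithmic tangent bundle. The two varieties obtained in this way differ by a toroidal map. All numerical data remain polynomial in $w$, so Theorem \ref{th: toroidal} applies.

\section{Preliminaries}

\subsection{Basic notation and terminology}
A \emph{complex} is a finite conical complex of dimension at most $n$, with a lattice in each cone. We use the dictionary of \cite{KKMS} between subdivisions and toroidal modifications.

Let $\rho$ be a linearly independent set of lattice points in a cone. Let $G_\rho$ be the group of lattice points in its span, modulo the subgroup it generates, and put $\det\rho=|G_\rho|$. If $\rho\subset\sigma$ then $G_\rho\subset G_\sigma$.

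A complex has \emph{size} at most $H$ if every independent set of primitive generators of a cone has determinant at most $H$. The \emph{height} of a point of a cone is the least sum of coefficients in an expression of it as a nonnegative combination of the primitive generators. The height of a subdivision is the largest height of its primitive generators.

In a cone of size at most $H$, take a basis of generators with maximal determinant. In this basis all generators have coordinates in $[-1,1]$, and the lattice points have a common denominator at most $H$. So there are finitely many such cones up to isomorphism, and each has polynomially many lattice points of height at most $H$. By Cramer's rule, cutting by hyperplanes with polynomial integral coefficients gives cones of polynomial size and height. We use these facts without comment.

A family of cones is \emph{separated} if no cone contains two of them. A \emph{toroidal step} is the simultaneous star subdivision of a regular complex at the sums of the generators of a separated family of cones, or its inverse. It corresponds to blowing up disjoint closed strata.

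A \emph{triangulation} is a simplicial subdivision with a nonzero lattice point, the \emph{vertex}, chosen on each ray. Vertices need not be primitive. The determinant of a triangulation is the largest determinant of the vertex set of a cone. A complex is \emph{$k$-colorable} if its rays can be given $k$ colors so that the rays of each cone have different colors.

The barycentric subdivision $bF$ of a triangulation $F$ is formed with sums of vertices. It is $n$-colorable and has the same determinant as $F$. Its cones are determined by their vertices, so we may view it as a fan of faces of an orthant. If $F$ is regular, then $bF$ arises from $F$ by at most $n$ toroidal steps.

\subsection{Complexes of bounded size}
We use the toric weak factorization theorem \cite{W97,Morelli,AMR}: two regular fans with the same support are joined by regular star subdivisions and their inverses. It also holds for two regular subdivisions of a complex. To see this, compare the barycentric subdivision of each with a common regular refinement.

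\begin{lemma}\label{le: bounded}
Let $P$ be an $H$-colorable complex of size at most $H$. With bounds depending only on $n$ and $H$:
\begin{enumerate}
\item $P$ has a regular subdivision of bounded height.
\item Any two regular subdivisions of $P$ of height at most $H$ are joined by a bounded number of toroidal steps, through subdivisions of bounded height.
\end{enumerate}
\end{lemma}

\noindent{\bf Proof.} We prove (2). Consider cones of size at most $H$, equipped with a coloring of their rays by distinct colors from $\{1,\dots,H\}$ and with two regular subdivisions of height at most $H$. These objects have finitely many isomorphism types and no automorphisms. Different faces of one of them have different types. Hence they glue to a finite complex $\mathcal U$, with one cone of each type.

The complex $\mathcal U$ carries two regular subdivisions. Fix a factorization between them. There is a map $P\to\mathcal U$ which is an isomorphism on each cone, and every regular star subdivision pulls back to a toroidal step. This proves (2). For (1), omit the subdivisions from the construction of $\mathcal U$ and pull back a regular subdivision of it. \qed

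\section{Flips}\label{se: flips}

In this section all triangulations subdivide a fixed fan, and we identify their cones with sets of vertices. Vertices are labeled, so two of them may be the same lattice point.

\subsection{Layers}
Let $Z$ be a minimal dependent set of lattice points in a cone, with relation $\sum r_zz=0$. Let $Z_+$ and $Z_-$ be its two \emph{sides}, on which $r_z>0$ and $r_z<0$. Suppose that the sets $Z-z$, for $z\in Z_+$, are cones of $F$ with a common link. The \emph{cells} are the sets $\delta=Z\cup\lambda$, with $\lambda$ in this link. The \emph{flip} of the circuit $Z$ replaces the cones $\delta-z$, $z\in Z_+$, by the cones $\delta-z$, $z\in Z_-$. Star subdivisions are the flips with $|Z_+|=1$.

For a fixed cell, the numbers $\det(\delta-z)$ are proportional to $|r_z|$. We scale the relation so that $|r_z|=\max_\delta\det(\delta-z)$, and we call $|r_z|$ the \emph{weight} of $z$. We put $r_v=0$ for $v\notin Z$. If $q=\sum_{v\in\delta}\lambda_vv$ is a lattice point and the set on the left is independent, then
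\begin{equation}\label{eq: minor}
\det(\delta-u-v+q)\leq|\lambda_ur_v-\lambda_vr_u|.
\end{equation}

\begin{definition}
A \emph{layer} $F\to F'$ is a set of flips, performed simultaneously, whose cones $Z_-$ are separated in $F$. A \emph{chain} is a sequence of layers. An \emph{edge layer} subdivides a separated family of edges $\{a,b\}$ at the points $a+b$, or is the inverse of such a layer.
\end{definition}

The inverse of a layer is a layer. A chain has determinant at most $D$, or is $k$-colorable, if all its triangulations have that property.

\subsection{Subdividing a layer}
Let $\cR$ be a family of vertex sets $\rho$, each with a lattice point $q_\rho=\sum_{v\in\rho}\lambda_vv$, where all $\lambda_v>0$. We write $F_\cR$ for the star subdivision of $F$ at those $q_\rho$ for which $\rho$ is a cone of $F$.

\begin{lemma}\label{le: subdivide}
Let $F\to F'$ be a layer. Suppose that no cell and no cone of $F$ contains two members of $\cR$. Then $F_\cR$ and $F'_\cR$ are joined by at most $2n+1$ layers. Their maximal cells are the old maximal cells containing no member of $\cR$, together with the sets $\delta-v+q_\rho$, where $v\in\rho\subset\delta$ and $\delta$ is an old maximal cell. No cone of the chain contains a member of $\cR$, or more than one point $q_\rho$.
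\end{lemma}

\noindent{\bf Proof.} For a cell $\delta$, let $\widehat\delta$ be the orthant of formal combinations $\sum a_vv$ with $a_v\geq0$. It maps onto the cone spanned by $\delta$, and the fibers are segments parallel to $r=(r_v)$. The initial points of these segments give the triangulation $F$, and the final points give $F'$.

Put $g=\min_{v\in\rho}a_v/\lambda_v$ on $\widehat\delta$ if $\delta$ contains $\rho\in\cR$, and $g=0$ otherwise. These functions agree on common faces. They are concave, and their domains of linearity are the pieces listed in the lemma. On $\delta-v+q_\rho$ the slope of $g$ in the direction $r$ is $r_v/\lambda_v$.

Let $t$ be a real number which is not one of the slopes. On each segment take the point which separates the part of slope greater than $t$ from the part of slope less than $t$. These points form a union of faces of the pieces, so they define a triangulation. It equals $F_\cR$ for $t\gg0$ and $F'_\cR$ for $t\ll0$.

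When $t$ passes a slope, the initial facets of the pieces with that slope are replaced by their final facets. For slope zero this flips the old circuits. For a nonzero slope $t$ it flips the circuit with relation
$$\sum r_vv-t\Big(\sum_{v\in\rho}\lambda_vv-q_\rho\Big)=0.$$
Flips of the second kind belonging to different pairs $(Z,\rho)$ take place in different cells, so they are independent of each other. Each pair has at most $n$ positive and at most $n$ negative slopes. Hence all the flips can be grouped into $n+1+n$ layers. \qed

\medskip
A cone of this chain consists of a cone of $F$ or $F'$ and at most one new vertex. So the chain is boundedly colorable if the layer is.

\begin{lemma}\label{le: recolor}
If $F\to F'$ is a layer of determinant at most $D$, then $bF$ and $bF'$ are joined by an $(n+1)$-colorable chain of bounded length and determinant at most $(n+1)^nD$.
\end{lemma}

\noindent{\bf Proof.} For $j=n+1,n,\dots,2$, apply Lemma \ref{le: subdivide} to all current layers. Use the $j$-element subsets of the original cells and cones, with their sums as the new points. No current cell or cone contains two of these subsets, because their union has already been subdivided. Color each vertex by its number of summands. The bound on determinants follows from multilinearity. \qed

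\subsection{Pointed flips}
Fix $D$ and $0<\eta<1$. A weight is \emph{high} if it exceeds $(1-\eta)D$. A flip is \emph{pointed} if it has a vertex of maximal weight, the \emph{apex}, such that all other weights on its side are at most $\eta D$. A layer is pointed if all its flips are pointed, with the apexes all positive or all negative.

\begin{lemma}\label{le: pointed}
A $k$-colorable layer of determinant at most $D$ can be replaced by a chain of edge layers and pointed layers, of determinant at most $D$. Its length and number of colors are bounded in terms of $n,k,\eta$. If each original flip has at most one high weight, then so does each flip of the pointed layers.
\end{lemma}

\noindent{\bf Proof.} Color each vertex by the pair of its colors at the two ends of the layer, using a blank color where it is absent. If $|Z|\geq3$, any two vertices of a cell lie in a common cone at one of the ends. So their colors differ.

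In each flip which is not pointed, choose a vertex $a$ of maximal weight and another vertex $b$ on its side with weight greater than $\eta D$. Split the layer according to the colors of $a$ and $b$, and put the pointed flips in two layers of their own.

In each remaining layer $F\to F'$, the chosen edges with the points $x=a+b$ form a family $\cR$ as in Lemma \ref{le: subdivide}. The layers $F\to F_\cR$ and $F'_\cR\to F'$ are edge layers. Between them, each flip is replaced by at most two flips. Their relations arise by rewriting $r_aa+r_bb$ as
$$\text{(i)}\quad r_ax+(r_b-r_a)b,\qquad\text{or}\qquad\text{(ii)}\quad (r_a-r_b)a+r_bx.$$
In either case exactly one weight changes, and its new value is less than $|r_a|-\eta D$. So determinants stay at most $D$, and no high weight is created.

Repeat this procedure, taking $x$ as the next $a$ in case (i). Case (i) removes $b$ from the side of $a$, so it occurs at most $n$ times in a row. Case (ii) lowers a maximal weight. After $n+1$ occurrences of case (ii), the maximal weight has fallen by more than $\eta D$. The procedure therefore stops after a bounded number of repetitions. \qed

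\section{A quantitative desingularization lemma}\label{se: desing}

We fix the constants
$$t_k=(4n)^{2^{n-k}}\quad(0\leq k\leq n),\qquad \varepsilon=\frac1{8n^2},\qquad \eta=\frac1{2t_0}\leq\frac\varepsilon2 .$$
In the next two subsections $D>t_0$, and all triangulations have determinant at most $D$. A cone, triangulation or chain is \emph{low} if its determinant is at most $(1-\eta)D$.

\subsection{Cores}

\begin{definition}
A cone $\rho$ of dimension $k$ is \emph{heavy} if $\det\rho\geq D/t_k$. A \emph{core} is a minimal heavy cone.
\end{definition}

The zero cone is not heavy. A cone containing no core is low. A cone of determinant at most $\eta D$ contains no core.

\begin{lemma}\label{le: core}
The cores of a triangulation are separated. Each core $\rho$ contains a lattice point $q_\rho=\sum_{v\in\rho}\lambda_vv$ such that all $\lambda_v$, and all nonzero differences $|\lambda_u-\lambda_v|$, lie in $[\varepsilon,1-\varepsilon]$.
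\end{lemma}

\noindent{\bf Proof.} Suppose a cone $\sigma$ contains two cores $\rho\neq\rho'$, and let $k$ be the smaller of their dimensions. Then $\dim(\rho\cap\rho')<k$. Since $G_{\rho\cap\rho'}=G_\rho\cap G_{\rho'}$ inside $G_\sigma$, we get
$$\det(\rho\cap\rho')\geq\frac{\det\rho\cdot\det\rho'}{\det\sigma}\geq\frac D{t_k^2}=\frac D{t_{k-1}}.$$
So $\rho\cap\rho'$ is heavy, which contradicts minimality.

Now let $\rho$ be a core of dimension $k$. Each coordinate $\lambda_v$ is a homomorphism $G_\rho\to\QQ/\ZZ$ with kernel $G_{\rho-v}$. As $\rho-v$ is not heavy, this kernel has index greater than $t_{k-1}/t_k\geq4n$. Thus some coordinate vanishes on at most a quarter of $G_\rho$.

Any homomorphism to $\QQ/\ZZ$ takes a nonzero value at distance less than $\varepsilon$ from $0$ on at most a fraction $2\varepsilon$ of the group. There are at most $n^2$ coordinates and differences, so they exclude at most another quarter. Represent any remaining element with coordinates in $(0,1)$. \qed

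\begin{definition}
A \emph{reduction} of $F$ is a separated family $\cR$ of its cones, with interior lattice points $q_\rho$ whose coefficients are at most $1-\varepsilon$, such that $F_\cR$ is low.
\end{definition}

The cores, with the points of Lemma \ref{le: core}, form a reduction. We call it \emph{standard}. If $F$ is low, the empty family is also a reduction.

\subsection{Low chains}
Each chain constructed in the next three lemmas has bounded length, and is boundedly colorable if its input is.

\begin{lemma}\label{le: change}
If $\cR$ and $\cR'$ are reductions of $F$, then $F_\cR$ and $F_{\cR'}$ are joined by a low chain.
\end{lemma}

\noindent{\bf Proof.} Apply Lemma \ref{le: subdivide} to the layer $F\to F_{\cR'}$ and the family $\cR$. Then pass from $(F_{\cR'})_\cR$ to $F_{\cR'}$ by one more layer.

Before this last layer, a cone with no new vertex contains no member of $\cR$. So it belongs to $F_\cR$ and is low. Any other maximal cone arises from a cone $\sigma$ of $F$ by exchanging one or two vertices for new points. Its determinant is $\det\sigma$ times the absolute value of a minor of order one or two, with entries in $[0,1-\varepsilon]$. Such a minor has absolute value at most $1-\varepsilon$. \qed

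\begin{lemma}\label{le: apex}
Let $F\to F'$ be a pointed layer with positive apexes, and let $\cR$ be a standard reduction of $F$. Then $F_\cR$ and $F'_\cR$ are joined by a chain of determinant at most $D$ in which every flip has at most one high weight. If every flip of the given layer has at most one high weight, then this chain is low.
\end{lemma}

\noindent{\bf Proof.} Let $\delta$ be a cell with apex $a$. For $z\in Z_+-a$, the cone $\delta-z$ has determinant at most $\eta D$, so it contains no core. Hence $\delta$ contains at most one member $\rho$ of $\cR$, and $a\notin\rho$. Lemma \ref{le: subdivide} therefore applies.

We have $\lambda_a=0$, and $-D\leq r_v\leq\eta D$ for $v\neq a$. By \eqref{eq: minor}, every cone of the new chain which contains some $q_\rho$ has determinant at most
$$(1-\varepsilon)(1+\eta)D\leq(1-\eta)D.$$
So in a circuit containing $q_\rho$, only $q_\rho$ can have high weight. Consider next a flip of an old circuit. Each of its cells either contains some $q_\rho$, or is an old cell $\delta$ containing no member of $\cR$. In the latter case $\delta-a$ is low, and hence so is every $\delta-z$, since $a$ has maximal weight. Such a flip has no high weight. This proves the first claim.

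A cone of the chain with no new vertex contains no member of $\cR$. If it belongs to $F$, it is low. Otherwise it is a face of some $\delta-z$ with $z\in Z_-$. If only apexes can have high weight, it is low in this case too. \qed

\begin{lemma}\label{le: edge}
For an edge layer $F\to F'$ there are reductions $\cR$ of $F$ and $\cR'$ of $F'$ such that $F_\cR$ and $F'_{\cR'}$ are joined by a low chain.
\end{lemma}

\noindent{\bf Proof.} We may assume that $F'$ subdivides $F$. Let $\cR$ be standard. A cone $\sigma$ of $F$ contains at most one core $\rho$ and at most one subdivided edge $\{a,b\}$. When it contains both, put $x=a+b$ and write
$$q=q_\rho=\alpha a+\beta b+\sum\gamma_jc_j,\qquad\alpha\geq\beta\geq0,$$
where $C=\{c_j\}=\rho\setminus\{a,b\}$. Then $q=(\alpha-\beta)a+\beta x+\sum\gamma_jc_j$. If $\alpha>\beta$, put also
$$y=q+b=\alpha x+(1-\alpha+\beta)b+\sum\gamma_jc_j .$$
Let $\cR'$ consist of the cones of $F'$ which contain the points $q_\rho$ and $y$ in their relative interiors. This family is separated. By Lemma \ref{le: core}, all its coefficients are at most $1-\varepsilon$.

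Starting from $F_\cR$, perform three layers. First subdivide those edges $\{a,b\}$ which are still present. Next, whenever $\alpha>\beta$, subdivide the edge $\{q,b\}$ at $y$. Finally, in the same cases, flip the circuit
$$(\alpha-\beta)y+(1-\alpha+\beta)q=\alpha x+\sum\gamma_jc_j .$$
The last two operations affect only cones of $F$ containing $\rho\cup\{a,b\}$. So they can be performed simultaneously for all cores and edges.

We check the result inside $\sigma$, suppressing the vertices outside $\rho\cup\{a,b\}$. If $\alpha=\beta$, or if $\sigma$ lacks a core or a subdivided edge, the first layer already gives $F'_{\cR'}$. Let $\alpha>\beta$. After the second layer the cones are
$$qyC,\quad qyx(C-c_j),\quad ybC,\quad yxb(C-c_j),\quad qax(C-c_j),$$
together with $qaC$ if $\beta>0$. The flip replaces the first two kinds by $qxC$ and $yxC$. This gives exactly the subdivisions of $axC$ at $q$ and of $xbC$ at $y$. When $C=\emptyset$, it is this flip which introduces $x$.

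Each determinant which occurs is $\det\sigma$ times one of $\alpha$, $\beta$, $\gamma_j$, $\alpha-\beta$, $1-\alpha+\beta$. Cones without a core are low and remain so. Hence the chain is low, and $\cR'$ is a reduction. \qed

\begin{proposition}\label{pr: round}
A $k$-colorable chain of length $\ell$ and determinant at most $D$ between regular triangulations can be replaced by a low $C$-colorable chain of length at most $C\ell$ with the same ends. Here $C$ depends only on $n$ and $k$.
\end{proposition}

\noindent{\bf Proof.} By Lemma \ref{le: pointed} we may assume that all layers are edge layers or pointed. Orient each pointed layer $F\to F'$ so that its apexes are positive. Replace it by $F\to F_\cR$, the chain of Lemma \ref{le: apex}, and $F'_\cR\to F'$. The two outer layers are star subdivisions with coefficients at most $1-\varepsilon$, or their inverses. So now every flip outside the edge layers has at most one high weight.

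Apply Lemma \ref{le: pointed} again. Every layer is then an edge layer, or a pointed layer with at most one high weight in each flip. By Lemmas \ref{le: apex} and \ref{le: edge}, suitable reductions of its two ends are joined by a low chain. Lemma \ref{le: change} joins these chains to each other, and to the empty reductions of the two regular ends. \qed

\subsection{Proof of the toroidal theorem}
We first need a resolution of polynomial height. For a single cone, compare \cite{BvT,vT}.

\begin{lemma}\label{le: resolve}
A complex $\Sigma$ of size at most $H$ has an $n$-colorable regular subdivision of polynomial height which, on each cone $\sigma$, refines every subdivision of $\sigma$ of height at most $H$.
\end{lemma}

\noindent{\bf Proof.} Take the barycentric subdivision, using sums of primitive generators. Sending the vertices of color $i$ to the $i$th basis vector defines a map $\kappa$ to $\QQ^n$, which is linear and injective on each of its cones. In these coordinates, the subdivisions in question are cut out by integral linear forms with polynomial coefficients. Cut by all forms within this bound, and subdivide barycentrically again. The result is a triangulation of polynomial height and determinant.

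After $O(\log H)$ standard reductions the determinant is at most $t_0$. Each reduction multiplies the heights of the vertices by at most $n$. Finish with a barycentric subdivision, Lemma \ref{le: bounded}(1), and one more barycentric subdivision. \qed

\begin{lemma}\label{le: start}
Let $\Sigma$ be an $n$-colorable regular fan, and $\Delta$ a regular subdivision of height at most $H$. Then $\Sigma$ and $\Delta$ are joined by a chain of polynomial length, height and determinant.
\end{lemma}

\noindent{\bf Proof.} Let $\kappa:|\Sigma|\to\QQ^n$ be the map given by the coloring. List as $h_1,\dots,h_s$ the nonzero integral forms on $\QQ^n$ with coefficients of absolute value at most $n!H^n$. For $G=\Sigma$ or $G=\Delta$, let $G_j$ be $G$ cut by $h_1\kappa,\dots,h_j\kappa$. Then $\Sigma_s=\Delta_s$. Let $A$ be the set of primitive generators of all these fans. Its points have polynomial height, so $\kappa(A)$ has polynomially many elements.

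A generic function $\omega$ on $\kappa(A)$ defines a triangulation $T(G_j,\omega)$, by taking lower convex hulls in each cone. Move $\omega$ along a generic segment. The triangulation changes only when $\omega$ becomes linear on a circuit of $\kappa(A)$, and it then changes by flips \cite{DRS}. This happens at most once for each circuit. The flips at one such moment form a layer, since $\kappa$ is injective on cones. So for a fixed $G_j$, any two of these triangulations are joined by polynomially many layers.

For $\omega$ near $|h_j|$ we have $T(G_{j-1},\omega)=T(G_j,\omega)$. For $\omega$ near the square of the height we have $T(G_0,\omega)=G$, because every other point of $A$ is a sum of at least two vertices of a cone of $G$. Concatenating these chains proves the lemma. \qed

\medskip
\noindent{\bf Proof of Theorem \ref{th: toroidal}.} By Lemma \ref{le: resolve}, $b\Sigma$ and $b\Delta$ have a common $n$-colorable regular refinement of polynomial height. So we may assume that $\Sigma$ and $\Delta$ are $n$-colorable fans. Take the chain of Lemma \ref{le: start}, and let $D$ be its determinant.

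Suppose $D>2t_0$. Apply Lemma \ref{le: recolor} to every layer, and join each end to its barycentric subdivision. The new chain is boundedly colorable and has determinant at most $(n+1)^nD$. A bounded number of applications of Proposition \ref{pr: round} brings the determinant down to $D/2$.

This multiplies the length by a bounded factor. It also multiplies heights by a bounded factor, since each new vertex is a combination of at most $n+1$ earlier ones with coefficients at most $1$. After $O(\log H)$ repetitions and a last application of Lemma \ref{le: recolor}, we have a boundedly colorable chain of bounded determinant. Its length and height are polynomial.

For each triangulation $F$ of this chain, choose a regular subdivision $\widetilde F$ of bounded height by Lemma \ref{le: bounded}(1), keeping the two ends unchanged. For a layer $F\to F'$, let $P$ be the fan formed by the common cones and the cones spanned by the cells. It has bounded size, and it is colored by the pairs of colors from $F$ and $F'$. Both $\widetilde F$ and $\widetilde F'$ subdivide $P$ with bounded height. By Lemma \ref{le: bounded}(2), they are joined by a bounded number of toroidal steps. \qed

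\medskip
\noindent{\bf Proof of Corollary \ref{co: toric}.} Apply Lemma \ref{le: resolve} to the coarsest common refinement, and then apply Theorem \ref{th: toroidal} twice. All rays which occur have polynomial coordinates. So each center has polynomially many components. \qed

\section{Birational cobordisms}

\subsection{Levels and charts}

\begin{definition}[see \cite{W00,W03,AKMW}]\label{de: cobordism}
A \emph{smooth cobordism for $(f,U)$ with $m$ levels} is a smooth variety $B$ with a $K^*$-action, covered by invariant open sets $B_1,\dots,B_m$, with the following properties. Here $(B_i)_-$ and $(B_i)_+$ are the sets of points with no limit in $B_i$ at $0$ and at $\infty$.
\begin{enumerate}
\item $B_i$ has a good quotient $V_i$ of dimension $n$. The sets $(B_i)_\pm$ have geometric quotients, which are proper and birational over $V_i$.
\item $(B_i)_+=(B_{i+1})_-$. The action is free on $(B_1)_-$ and on $(B_m)_+$, with quotients $X$ and $Y$.
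\item All the sets $(B_i)_\pm$ contain $U\times K^*$ as an open subset, and this induces $f$.
\end{enumerate}
It has \emph{weights at most $w$} if the tangent weights at fixed points, and the orders of the finite stabilizers, are at most $w$ in absolute value.
\end{definition}

Put $E=B\setminus(U\times K^*)$ in case (2) of Theorem \ref{th: main}, and $E=\emptyset$ otherwise. From now on, polynomial means polynomial in $w$.

Fix a level $B_i$, with quotient $V$. By Luna's fundamental lemma (\cite{Luna}, see \cite[\S1.3]{AKMW}), every closed point of $V$ has a \emph{chart}. This is an \'etale map from a Zariski neighborhood to an affine toric variety $X_\sigma=A/\!/K^*$, taking the point to the torus-fixed point, under which $B_i$ is the pull-back of $A$. Here $A$ is $\mathbb A^{n+1}$ or $\mathbb A^n\times K^*$, with a diagonal action of weights at most $w$, and $E$ is defined by some of the coordinates $z_j$.

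The cone $\sigma$ lies in the lattice $N=\ZZ^{n+1}/\ZZ v$, where $v$ is the vector of weights. It is spanned by the images $u_j$ of the basis vectors which belong to the noninvertible coordinates. Let $M$ be the dual lattice.

Let $\fg$ be the sheaf of derivations of $K(V)$ induced by the invariant vector fields on $B_i$ tangent to $E$. It is an $\cO_V$-module, closed under brackets. In a chart it is generated by monomial vector fields. These are the torus fields $\partial_u$, for $u\in N$, and finitely many fields $\chi^e\partial_{u_j}$, where
\begin{equation}\label{eq: roots}
e\in M,\qquad e(u_j)=-1,\qquad e(u_l)\geq0\ \text{ for }l\neq j,
\end{equation}
and $z_j$ is not an equation of $E$. We denote the set of these $e$ by $R$. They come from the minimal solutions of one linear equation with coefficients at most $w$, so they have polynomial coordinates.

\subsection{Models}

\begin{definition}\label{de: model}
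A \emph{model} over $V$ is a normal variety $Z$, proper and birational over $V$ and isomorphic to it over $U$, with a reduced divisor $\partial Z$ disjoint from $U$. Over each chart, shrunk if necessary, we require the pair to be pulled back from a subdivision of $\sigma$ and a set of its rays, the \emph{boundary rays}, such that:
\begin{enumerate}
\item Every other ray contains some $u_j$. Every cone is a direct sum, with its lattice, $\tau\oplus\langle p_1,\dots,p_s\rangle$, where $\tau$ is spanned by its boundary rays and the second summand is regular.
\item Every $e\in R$ is nonnegative on the boundary rays.
\end{enumerate}
The model is \emph{polynomial} if all these rays have generators with polynomial coordinates.
\end{definition}

By (1), a model is a toroidal embedding without self-intersections, and the cones of its complex are the $\tau$. The complex of a polynomial model has polynomial size.

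A toroidal modification of a model is again a model. Indeed, each orbit closure meets the central fiber of a chart in a connected set, so after shrinking each $\tau$ corresponds to a single stratum. Condition (2) is preserved by convexity. A modification of polynomial height keeps a model polynomial.

The next lemma is a form of the torification of Abramovich and de Jong \cite{AdJ,AKMW}.

\begin{lemma}\label{le: torify}
There are pairs $Z_0,\dots,Z_m$, with $Z_0=X$ and $Z_m=Y$, such that $Z_{i-1}$ and $Z_i$ are polynomial models over $V_i$. In case (2) of Theorem \ref{th: main}, $\partial Z_i=Z_i\setminus U$.
\end{lemma}

\noindent{\bf Proof.} Let $\pi:B^\circ\to W$ be the quotient of one of the sets $(B_i)_\pm$. For $|a|\leq w$, let $\cF_a$ be the part of weight $a$ of $\pi_*\cO$. It is locally isomorphic to an ideal. Let $Z$ be the normalized blow-up of the product of these ideals.

Let $\partial Z$ consist of the exceptional divisors over $W$, the divisors coming from $E$, and the divisors with nontrivial generic stabilizer. This pair depends only on $B^\circ$, and $Z=W$ wherever the action is free. In case (2), $W\setminus U$ is the support of a $\QQ$-Cartier divisor, so its preimage is $\partial Z$.

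Over a chart of an adjacent level, $W$ is covered by simplicial cones. After renumbering, such a cone is $\sigma'=\langle u_1,\dots,u_n\rangle$. Let $\xi_1,\dots,\xi_n$ be the dual basis of the $u_j$, and call the nonnegative integral combinations of the $\xi_j$ \emph{monomials}. Each $\cF_a$ corresponds to the monomials in one coset of $M$, and every coset occurs.

The fan of $Z$ is the coarsest on which the minimum of the monomials in each coset is linear. These minima involve only exponents less than $w$, so the fan is polynomial. Let $\psi_j$ be the minimum for the coset of $\xi_j$, and put
$$I=\{u\in\sigma'\mid \xi_j(u)=\psi_j(u)\text{ for all }j\}.$$

Let $\rho$ be a cone of this fan not contained in $I$, and let $u$ be a relative interior point of it. Then $\xi_j(u)>\psi_j(u)$ for some $j$. So $\xi_j$ occurs in no monomial which attains one of the minima at $u$. The minimizing monomials do not change when we add a multiple of $u_j$ to $u$, as long as $\xi_j>\psi_j$. On $\rho$, the function $\xi_j-\psi_j$ is an element of $M$ with value $1$ at $u_j$. Hence $\rho=\rho'\oplus\langle u_j\rangle$, where $\rho'$ is the face on which this function vanishes. By induction, each cone is the direct sum of a cone in $I$ and a regular cone spanned by some of the $u_j$.

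In particular, all exceptional rays lie in $I$. Moreover, $u_j\in I$ exactly when no element of $M$ has value $-1$ at $u_j$. This means that $u_j$ is not primitive, that is, its divisor has a nontrivial generic stabilizer. So the boundary rays are those in $I$ and those coming from $E$, and condition (1) of Definition \ref{de: model} holds.

By \eqref{eq: roots}, each $e\in R$ is either nonnegative on $\sigma'$, or equal to $\mu-\xi_j$ for a monomial $\mu$ in the coset of $\xi_j$. So $e$ is nonnegative on $I$. It is also nonnegative on the rays of $E$. This gives condition (2). \qed

\subsection{Homogeneous models}
Let $\tau\oplus\langle p_1,\dots,p_s\rangle$ be a cone of a model, and let $y_1,\dots,y_s$ be the coordinates dual to the $p_i$. The bundle $T_Z(-\log\partial Z)$ is generated there by the torus fields and the fields $\partial/\partial y_i$.

If $e\in R$ is nonnegative on all the $p_i$, its vector field is a regular multiple of a torus field. Otherwise, by \eqref{eq: roots}, its vector field is $(\chi^ey_i)\,\partial/\partial y_i$ for the unique $i$ with $e(p_i)=-1$. Hence $\fg\cO_Z\subset T_Z(-\log\partial Z)$, and the quotient $Q$ is locally
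\begin{equation}\label{eq: Q}
Q=\bigoplus_{i=1}^s\cO_Z/J_i,\qquad J_i=\big(y_i,\ \chi^ey_i\mid e\in R,\ e(p_i)=-1\big).
\end{equation}
The \emph{defect} of $Z$ is the largest fiber dimension of $Q$. It is at most $n$. We call $Z$ \emph{homogeneous} if its defect is zero.

\begin{lemma}\label{le: defect}
A smooth polynomial model of defect $k>0$ is joined by polynomially many steps to a smooth polynomial model of smaller defect. The centers are disjoint from $U$ and have normal crossings with the boundaries.
\end{lemma}

\noindent{\bf Proof.} Let $\cI$ be the Fitting ideal of $Q$ whose zero locus is the set where the fiber dimension is $k$. This locus is disjoint from $U$. At one of its points, put $S=\{i\mid J_i\neq(1)\}$. Then $|S|=k$ and $\cI=\sum_{i\in S}J_i$.

For $l\notin S$, the field $\partial/\partial y_l$ lies in $\fg\cO_Z$, which is closed under brackets. So this field preserves each $J_i$. As the characteristic is zero, $J_i$ is generated by monomials not involving these $y_l$. Thus
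$$\cI=(y_i\mid i\in S)+\fa,$$
where $\fa$ is generated by monomials in the equations of the boundary. Each of these monomials has polynomial exponents and lies in some $J_i$ with $i\in S$.

By Lemma \ref{le: resolve} there is an $n$-colorable regular subdivision of polynomial height on which all these local ideals $\fa$ become principal. By Theorem \ref{th: toroidal} we reach it in polynomially many steps. The sheaves $Q$ and $\cI$ pull back. So we may assume that locally $\fa=0$ or $\fa=(x^a)$, where $x^a=\prod x_j^{a_j}$ and $x_j$ defines the boundary component of color $j$.

The components of $V(\cI)$ where $\fa=0$ are smooth and disjoint from the others. Blow them up, and add their preimage to the boundary.

The other components are locally $\{x_j=0,\ y_i=0\ (i\in S)\}$, for those $j$ with $a_j>0$. Components of the same color are disjoint. Blow up all components of color $j$, add the exceptional divisor to the boundary, and divide $\cI$ by its equation. The new ideal is trivial outside the $x_j$-chart. In that chart it has the same form, with $a_j$ lowered by one and the exceptional divisor in the role of $x_j=0$. So after polynomially many steps the ideal becomes trivial.

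The new rays are $\sum_{i\in S}p_i$ in the first case. In the second case they are $u+l\sum_{i\in S}p_i$, where $u$ is the ray of $x_j$ and $1\leq l\leq a_j$. They have polynomial coordinates. Along each of them, the $y_i$ with $i\in S$ have the least order among the elements of $\cI$. Since $\chi^ey_i\in\cI$ whenever $e(p_i)=-1$ and $i\in S$, every $e\in R$ is nonnegative on the new rays. So the result is a smooth polynomial model.

It remains to bound the defect over $V(\cI)$. The fields $\partial/\partial y_l$, for $l\notin S$, still lie in $\fg\cO$. In a chart where one of the $y_i$, $i\in S$, has been replaced by a boundary equation, \eqref{eq: Q} has at most $k-1$ nonzero summands. The remaining chart has coordinates $y_i'=y_i/x^a$. For some $i\in S$ we have $x^a\in J_i$, and then $\partial/\partial y_i'=x^a\partial/\partial y_i$ lies in $\fg\cO$. So again at most $k-1$ summands are nonzero. \qed

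\begin{lemma}\label{le: homogeneous}
Two homogeneous polynomial models over $V$ have a common toroidal modification of polynomial height.
\end{lemma}

\noindent{\bf Proof.} Work in a chart. For $u\in\sigma$ put
$$\varphi_j(u)=\max\big(\{0\}\cup\{-e(u)\mid e\in R,\ e(u_j)=-1\}\big).$$
These functions do not depend on the model.

Let $\tau\oplus\langle p_1,\dots,p_s\rangle$ be a cone of a homogeneous model. Each $J_i$ is the unit ideal. So some $e\in R$ has value $-1$ on $p_i$ and vanishes on the other rays of the cone. By \eqref{eq: roots}, $p_i=u_j$ for a unique $j$. We may therefore write the cone as $\tau\oplus\langle u_j\mid j\in S\rangle$.

Let $u=u_0+\sum_{j\in S}c_ju_j$ be a point of it, with $u_0\in\tau$, and put $c_j=0$ for $j\notin S$. If $e\in R$ and $e(u_j)=-1$, then $e(u)\geq-c_j$. For $j\in S$, equality holds for some $e$. Hence $c_j=\varphi_j(u)$ for all $j$, and this decomposition of $u$ is the same in both models.

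It follows that cones of the two fans intersect as
$$(\tau\cap\tau')\oplus\langle u_j\mid j\in S\cap S'\rangle .$$
So the coarsest common refinement arises from either fan by subdividing only the cones spanned by boundary rays. This refinement describes the normalized graph of the birational map between the two models. The normalized graph is therefore a toroidal modification of each of them. Its height is polynomial by Cramer's rule. \qed

\section{Effective weak factorization theorem}

\subsection{Proof of Theorem \ref{th: main}}
\hfill

\noindent{\bf Step 1.} Take $Z_0,\dots,Z_m$ from Lemma \ref{le: torify}. By Lemma \ref{le: resolve}, replace $Z_1,\dots,Z_{m-1}$ by smooth toroidal modifications of polynomial height. Now $Z_{i-1}$ and $Z_i$ are smooth polynomial models over $V_i$.

\noindent{\bf Step 2.} Apply Lemma \ref{le: defect} at most $n$ times to each of these two models. In polynomially many steps we reach smooth homogeneous polynomial models $Z_{i-1}^+$ and $Z_i^-$ over $V_i$.

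\noindent{\bf Step 3.} By Lemmas \ref{le: homogeneous} and \ref{le: resolve}, $Z_{i-1}^+$ and $Z_i^-$ have a common smooth toroidal modification of polynomial height. By Theorem \ref{th: toroidal}, they are joined by polynomially many steps.

\noindent{\bf Step 4.} Each level contributes at most $w^{c(n)}$ steps, so $\ell\leq m\,w^{c(n)}$. All the varieties are smooth and complete. Each carries a simple normal crossings boundary disjoint from $U$. Every center is disjoint from $U$ and has normal crossings with the boundary. In case (2), the boundary is the complement of $U$ on each $Z_i$, and every step preserves this property. \qed

\begin{remark}
Suppose $B$ arises from a smooth projective variety with a linearized ample bundle by removing the source and the sink, and the $B_i$ are the semistable loci at the critical values. Let $d\geq2$ be the degree of a general orbit closure, which is the difference between the extreme critical values. Then $m\leq d$. An orbit with stabilizer of order $q$ joins critical values which differ by a positive multiple of $q$, and every nonzero tangent weight divides such a $q$. So we may take $w=d$, and the factorization has at most $d^{c+1}$ steps.
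\end{remark}

\subsection{A lower bound}

\begin{example}\label{ex: lower}
Let $S$ be the toric surface with maximal cones $\langle(1,0),(1,1)\rangle$ and $\langle(-1,0)\rangle$, with $K^*$ acting through $(0,1)$. Let $B=S\times\mathbb P^1$, with weight $w$ on $\mathbb P^1$. There are two fixed points, with weights $(1,-1,\pm w)$. So $B$ is a cobordism with two levels between two ruled surfaces $X$ and $Y$. The birational map is $(x,y)\mapsto(x,y/x^w)$.

Let $\nu$ be the monomial valuation with $\nu(x)=1$ and $\nu(y)=w-\theta$, where $\theta\in(0,1)$ is irrational. Consider the local rings of $X$ and $Y$ at the centers of $\nu$. The $w$th quadratic transform of the first along $\nu$ equals the first quadratic transform of the second: both have parameters $x^w/y$ and $y/x^{w-1}$.

A step either keeps the local ring at the center of $\nu$, or performs one quadratic transform, or undoes one. So it shifts the sequence of quadratic transforms by at most one place. Hence every factorization has at least $w-1$ steps.
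\end{example}

\section{Comparison with other proofs}\label{se: comparison}

\subsection{Sources of the method}
Chains of flips are Morelli's polyhedral cobordisms \cite{Morelli}, read one level at a time. Pointed flips are an approximate form of the cones pointing up or down in \cite{Morelli,AMR,W03}. Lemma \ref{le: apex} corresponds to subdividing at a codefinite face. Allowing errors of size $\eta D$ is what bounds the work in Lemma \ref{le: pointed}, and the cores make these errors harmless.

Birational cobordisms are due to W{\l}odarczyk \cite{W00}. The part of $\sigma$ on which all $e\in R$ are nonnegative is an infinitesimal version of his stable support \cite{W03}. Treating one level at a time by torification follows \cite{AKMW}. There the levels are linked by canonical resolution and principalization, for which we know no polynomial bound. Lemma \ref{le: defect} replaces them. Its ideals have the shape of the centers used in logarithmic principalization \cite{ATW}.

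\subsection{What is not proved}
Our factorizations alternate many times between blow-ups and blow-downs. They do not settle the strong factorization conjectures of Hironaka and Oda in dimension at least four. We also make no claim that the intermediate varieties are projective.

The exponent $c(n)$ given by the proof is very large, while Example \ref{ex: lower} shows only that it is at least $1$ for $n\geq2$.

Finally, a smooth cobordism is usually constructed by resolution of singularities, and we do not estimate its $m$ and $w$ in terms of the degree of $f$. By Theorem \ref{th: main}, a polynomial estimate for them would give a factorization of length polynomial in the degree.

\begin{thebibliography}{99}

\bibitem{AdJ} D. Abramovich and A. J. de Jong, \emph{Smoothness, semistability, and toroidal geometry}, J. Algebraic Geom. 6 (1997), 789--801.

\bibitem{AKMW} D. Abramovich, K. Karu, K. Matsuki and J. W{\l}odarczyk, \emph{Torification and factorization of birational maps}, J. Amer. Math. Soc. 15 (2002), 531--572.

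\bibitem{AMR} D. Abramovich, K. Matsuki and S. Rashid, \emph{A note on the factorization theorem of toric birational maps after Morelli and its toroidal extension}, Tohoku Math. J. 51 (1999), 489--537.

\bibitem{AT} D. Abramovich and M. Temkin, \emph{Functorial factorization of birational maps for qe schemes in characteristic 0}, arXiv:1606.08414.

\bibitem{ATW} D. Abramovich, M. Temkin and J. W{\l}odarczyk, \emph{Principalization of ideals on toroidal orbifolds}, J. Eur. Math. Soc. 22 (2020).

\bibitem{AP} K. Adiprasito and I. Pak, \emph{All triangulations have a common stellar subdivision}, arXiv:2404.05930.

\bibitem{BR} D. Bergh and D. Rydh, \emph{Functorial destackification and weak factorization of orbifolds}, arXiv:1905.00872.

\bibitem{BGMW} E. Bierstone, D. Grigoriev, P. Milman and J. W{\l}odarczyk, \emph{Effective Hironaka resolution and its complexity}, Asian J. Math. 15 (2011).

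\bibitem{BvT} W. Bruns and M. von Thaden, \emph{Unimodular triangulations of simplicial cones by short vectors}, J. Combin. Theory Ser. A 150 (2017).

\bibitem{DRS} J. De Loera, J. Rambau and F. Santos, \emph{Triangulations}, Springer, 2010.

\bibitem{KKMS} G. Kempf, F. Knudsen, D. Mumford and B. Saint-Donat, \emph{Toroidal embeddings I}, Lecture Notes in Math. 339, Springer, 1973.

\bibitem{Luna} D. Luna, \emph{Slices \'etales}, M\'em. Soc. Math. France 33 (1973), 81--105.

\bibitem{Morelli} R. Morelli, \emph{The birational geometry of toric varieties}, J. Algebraic Geom. 5 (1996), 751--782.

\bibitem{vT} M. von Thaden, \emph{Polynomial-size vectors are enough for the unimodular triangulation of simplicial cones}, arXiv preprint.

\bibitem{TZ} Yu. Tschinkel and Zh. Zhang, \emph{Oda's conjecture in dimension 3}, arXiv:2612.15257.

\bibitem{W97} J. W{\l}odarczyk, \emph{Decomposition of birational toric maps in blow-ups and blow-downs}, Trans. Amer. Math. Soc. 349 (1997), 373--411.

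\bibitem{W00} J. W{\l}odarczyk, \emph{Birational cobordisms and factorization of birational maps}, J. Algebraic Geom. 9 (2000), 425--449.

\bibitem{W03} J. W{\l}odarczyk, \emph{Toroidal varieties and the weak factorization theorem}, Invent. Math. 154 (2003), 223--331; arXiv:math/9904076.

\bibitem{W06} J. W{\l}odarczyk, \emph{Simple constructive weak factorization}, arXiv:math/0601649.

\end{thebibliography}

\end{document}
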